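\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}

\title{Dirichlet-Neumann and Neumann-Neumann Waveform Relaxation for the Wave
Equation Converge Exactly on Totally Geodesic Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Dirichlet-Neumann and Neumann-Neumann Waveform Relaxation
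methods converge for the wave equation with a smooth speed $c(x)$, in dimension
$d\ge2$, with smooth closed interfaces and any number of subdomains. Convergence
for all smooth data is possible if and only if the interfaces are totally
geodesic for the travel time metric $c^{-2}|dx|^2$. In that case the relaxation
parameters $1/2$ and $1/4$, respectively, give superlinear convergence on every
time window. Otherwise $k$ iterations lose at least $k/3$ derivatives, and the
iterates diverge for generic smooth data, even as distributions. This happens for
all nonzero relaxation parameters, however short the time window. The same failure
occurs whenever the speed jumps across an interface. The negative results are
local, so they apply to arbitrary decompositions, and the exponent $1/3$ is
attained on a ball.
\end{abstract}

\noindent\textbf{Key words.} Dirichlet-Neumann, Neumann-Neumann, Waveform
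Relaxation, Wave equation, Domain decomposition, Glancing rays.

\section{Introduction}

Dirichlet-Neumann Waveform Relaxation (DNWR) and Neumann-Neumann Waveform
Relaxation (NNWR) solve an evolution problem on non-overlapping spatial subdomains
over a whole time window, and iterate on the space-time interface values. For the
wave equation they behave remarkably well in model situations. Gander, Kwok and
Mandal \cite{GKMwave,GKM} proved that DNWR terminates after finitely many steps
when the speed is constant and the subdomains are intervals or rectangular strips,
and Mandal \cite{Mandal} did the same for NNWR. The algorithm in \cite{GKM} is
formulated for variable speeds and general interfaces, but its convergence in that
setting was left open. In this paper we give a necessary and sufficient condition
for convergence.

Both methods descend from substructuring algorithms for elliptic problems
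\cite{BW,TW}, and are alternatives to Schwarz waveform relaxation \cite{GHN}. For
parabolic problems there are superlinear estimates in model geometries
\cite{GKMheat}, results for heterogeneous materials \cite{BGKL}, and a theory of
modified methods on Lipschitz domains \cite{EH}. For waves, recent work treats
delay terms and heterogeneous media in one dimension \cite{MT}. As far as we know,
all convergence results for waves in more than one dimension concern flat
interfaces with the same constant speed on both sides.

Our analysis rests on the classical link between substructuring and the double
layer operator. The obstruction to convergence comes from rays that graze the
interface. Their effect on the regularity of boundary traces was determined by
Tataru \cite{Tataru}. For strictly convex boundaries, Galkowski \cite{Gal1,Gal2}
described the Helmholtz layer operators near such rays by products of Airy
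functions, using the Melrose-Taylor parametrix. The Airy symbol in
\eqref{symbol} below is of this known type. We derive it directly, since we need
variable speeds and cannot assume convexity. We also use Hadamard's parametrix
\cite{Hor}, logarithmic contours as in \cite{Chaz}, and Lax's idea of refuting an
estimate with oscillatory data \cite{Lax}.

We consider, on a domain $\Omega$ of dimension $d\geq2$, the problem
\begin{equation}\label{model}
\begin{array}{rcll}
\partial_{tt}u-c^2(x)\Delta u&=&f, & x\in\Omega,\ 0<t<T,\\
(u,\partial_tu)(x,0)&=&(v_0,w_0)(x), & x\in\Omega,\\
u&=&u_b, & x\in\partial\Omega,\ 0<t<T.
\end{array}
\end{equation}

In Section~\ref{S2} we define the algorithms and state the main results.
Section~\ref{S3} contains auxiliary results on the double layer operator, and
Section~\ref{S4} the proofs. In Section~\ref{S5} we apply the criterion to examples
and show that the exponent $1/3$ is sharp.

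\section{DNWR and NNWR for general interfaces}\label{S2}

\subsection{Motivation}

Two explicit cases, which are not used in the proofs, show what to expect. Let
$s$ be the Laplace variable in time. For two half-spaces with speeds $c_\D$ on the
Dirichlet side and $c_\N$ on the Neumann side, a DNWR step with parameter $\theta$
multiplies the tangential Fourier mode $\xi$ by
\[
1-\theta-\theta\,\frac{\sqrt{|\xi|^2+s^2/c_\D^2}}{\sqrt{|\xi|^2+s^2/c_\N^2}} .
\]
In one dimension $\xi=0$, and a suitable $\theta$ makes this factor vanish. In
higher dimensions, if $c_\D\ne c_\N$ and $\theta\neq0$, it grows like
$|\xi|^{1/2}$ at $s=1+ic_\N|\xi|$.

For the unit disc and its exterior, with $c=1$, the factor for the angular mode
$n$ is $1+\theta/(sI_n(s)K_n'(s))$. It has poles at the Dirichlet eigenfrequencies
of the disc. At distance one from the lowest of these, which belongs to a
whispering gallery mode, it has size $n^{1/3}$. Thus both a jump in the speed and
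curvature of the interface produce an unbounded amplification.

\subsection{DNWR and NNWR algorithms}\label{S22}

Let $\Omega\subset\R^d$ be a bounded connected domain with smooth boundary. We also
allow some of the coordinates to be periodic. Let $\Gamma\subset\Omega$ be a
compact smooth hypersurface without boundary, each component of which disconnects
$\Omega$. The subdomains $\Omega_i$ are the components of $\Omega\setminus\Gamma$.
They are the vertices of a tree whose edges are the components of $\Gamma$. The
speed $c$ is positive and smooth up to the boundary in each $\Omega_i$, and the
solution of \eqref{model} and its normal derivative are continuous across
$\Gamma$.

For each component of $\Gamma$ we call one side the Dirichlet side and the other
the Neumann side. Subscripts $\D$ and $\N$ denote limits from these sides, and the
normal $\n$ points from the first to the second. By linearity we consider only the
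errors. All subdomain problems then have the form
\begin{equation}\label{sub}
\partial_{tt}u-c^2\Delta u=0\ \text{ in }\Omega_i\times(0,T),\qquad
u=\partial_tu=0\ \text{ at }t=0,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}

Given $g^0$ on $\Gamma\times(0,T)$, DNWR computes for $k=1,2,\dots$ the solutions
$u^k$ of \eqref{sub} and the new interface values $g^k$ from
\begin{equation}\label{DN}
u^k_\D=g^{k-1},\qquad \partial_{\n}u^k_\N=\partial_{\n}u^k_\D,\qquad
g^k=\theta u^k_\N+(1-\theta)g^{k-1}.
\end{equation}
Since a tree has no cycles, the subdomains can be treated one after another. Every
choice of sides is allowed, including the arrangements A1, A2 and A3 of
\cite{GKM}. NNWR computes two solutions $u^k,v^k$ of \eqref{sub} in each subdomain:
\begin{equation}\label{NN}
u^k_\D=u^k_\N=g^{k-1},\quad
\partial_{\n}v^k_\D=-\partial_{\n}v^k_\N=\partial_{\n}u^k_\D-\partial_{\n}u^k_\N,\quad
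g^k=g^{k-1}-\theta(v^k_\D+v^k_\N).
\end{equation}
This does not depend on the choice of sides. For NNWR we therefore colour the tree
alternately and let one colour be the Dirichlet side throughout.

Both methods have the form
\[
g^k=(I-\theta B)g^{k-1}
\]
with an operator $B$ independent of $\theta$. If the parameter changes from step
to step, or a polynomial acceleration is used, then $g^k=Q_k(B)g^0$ for a
polynomial $Q_k$.

\subsection{Convergence analysis}

Put $Y=H^{1/2}(\Gamma)$. Let $X_T$ be the Fr\'echet space of smooth functions on
$\Gamma\times(-\infty,T]$ that vanish for $t\le0$. We write $\|g\|_m$ for the $H^m$
norm on this set, and $\langle g,\psi\rangle$ for the integral of $g\psi$. As $B$
is real and linear, we may use complex valued functions.

Where $c$ is smooth across $\Gamma$, let $h$ be the second fundamental form of
$\Gamma$ in the travel time metric $\gamma=c^{-2}|dx|^2$. Thus
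$h(v)=\gamma(\nabla_v\n,v)$ for unit tangent vectors $v$, where $\n$ is normalized
in $\gamma$. In terms of the Euclidean principal curvatures $\kappa_j$ and the
Euclidean normal derivative, the eigenvalues of $h$ are
\begin{equation}\label{curv}
c\,\kappa_j-\partial_{\n}c,\qquad j=1,\dots,d-1.
\end{equation}
The interface is \emph{totally geodesic} if $h=0$. This means that rays tangent to
$\Gamma$ stay in $\Gamma$. The following three theorems are proved in
Section~\ref{S4}.

\begin{theorem}[Convergence for totally geodesic interfaces]\label{Tconv}
Let $c$ be smooth in $\Omega$ and $\Gamma$ totally geodesic. Let $T>0$ and
$g^0\in X_T$.
\begin{enumerate}
\item For DNWR with $\theta=1/2$ put $j=k$, and for NNWR with $\theta=1/4$ put
$j=2k$. Then
\[
\max_{0\le t\le T}\|g^k(t)\|_Y\le C_T\,\frac{(C_0T)^j}{j!}\,\|g^0\|_{L^1(0,T;Y)}
\qquad\text{for }k\ge k_0(T).
\]
The constants do not depend on $k$ or $g^0$, and $C_0$ does not depend on $T$.
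\item For any $\theta$, let $q>|1-2\theta|$ for DNWR and $q>|1-4\theta|$ for NNWR.
There are $m$ and $C$, independent of $k$ and $g^0$, such that
$\max_{t\le T}\|g^k(t)\|_Y\le Cq^k\|g^0\|_{H^m(0,T;Y)}$.
\end{enumerate}
\end{theorem}

The iterations commute with $\partial_t$. The same bounds therefore hold for all
time derivatives, and whenever they tend to zero the subdomain errors tend to zero
in the energy norm.

For the negative results we assume that there is a point $x_*\in\Gamma$ at which
one of the following holds:
\begin{itemize}
\item[(a)] $c$ is smooth across $\Gamma$ near $x_*$, and $h\ne0$ at $x_*$;
\item[(b)] $c_\D(x_*)\ne c_\N(x_*)$.
\end{itemize}

\begin{theorem}[Loss of derivatives]\label{Tloss}
Assume {\rm(a)} or {\rm(b)}. Let $T>0$, let $B$ belong to DNWR or NNWR, and let $Q$
be a polynomial of degree $k\geq1$. Suppose that, for some $m\ge0$ and $m'\in\R$,
\begin{equation}\label{est}
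|\langle Q(B)g,\psi\rangle|\le C\,\|g\|_m\,\|\psi\|_{H^{m'}(\Gamma\times\R)}
\end{equation}
for all $g\in X_T$ and $\psi\in C_c^\infty(\Gamma\times(T/4,T/2))$. Then
$m+m'\ge k/3$.
\end{theorem}

\begin{theorem}[Divergence]\label{Tdiv}
Assume {\rm(a)} or {\rm(b)}, and let $T>0$. Let $Q_k$ be any polynomials with
unbounded degrees. Then the set of $g^0\in X_T$ for which $Q_k(B)g^0$ is bounded in
$\mathcal D'(\Gamma\times(0,T))$ is meagre in $X_T$.

In particular, fix any nonzero relaxation parameters $\theta_k$ and any numbers
$R_k>0$. For every $g^0$ outside a meagre set there is a test function $\psi$ such
that the DNWR or NNWR errors satisfy
\[
\limsup_{k\to\infty}\ |\langle g^k,\psi\rangle|/R_k=\infty .
\]
\end{theorem}

Theorems~\ref{Tconv} and \ref{Tdiv} together give the following criterion.

\begin{corollary}[Convergence criterion]\label{Cor}
Let $c$ be smooth in $\Omega$. For each of the two methods the following are
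equivalent.
\begin{enumerate}
\item For some $T>0$ and some $\theta$, the errors tend to zero as distributions
for every $g^0\in X_T$.
\item For every $T>0$ and every $g^0\in X_T$, the method converges superlinearly
with $\theta=1/2$ (DNWR) or $\theta=1/4$ (NNWR).
\item The interface is totally geodesic for $c^{-2}|dx|^2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{Rlocal}
The negative results are local. The data in their proofs are supported in an
arbitrarily small neighbourhood of $x_*$, and $T$ may be arbitrarily small. By
finite speed of propagation, all iterates are then supported near $x_*$. They
coincide with the iterates for any other decomposition that agrees with the given
one near $x_*$. A small piece of interface can always be completed to a closed one.
Hence Theorems~\ref{Tloss} and \ref{Tdiv}, for data supported near $x_*$, also hold
when the interfaces meet $\partial\Omega$ or have cross-points. By causality,
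failure on a short window implies failure on every longer one.
\end{remark}

\begin{remark}
Every $g^0\in X_T$ is the trace of a smooth function that vanishes for $t\le0$ and
near $\partial\Omega$. Such a function solves \eqref{model} with a source that is
smooth in each subdomain. So the divergence already occurs for such sources with
the initial guess zero.
\end{remark}

\section{Auxiliary results}\label{S3}

We write $s=\sigma-i\omega$ and assume $\sigma\ge1$ unless stated otherwise. The
Laplace transform replaces the wave operator by $c^{-2}s^2-\Delta$, and
\begin{equation}\label{energy}
\operatorname{Re}\Big(\bar s\int|\nabla u|^2+s^2c^{-2}|u|^2\Big)
=\sigma\int|\nabla u|^2+|s|^2c^{-2}|u|^2 .
\end{equation}
As in \cite{BHD}, it follows that all Dirichlet, Neumann and transmission problems
below are uniquely solvable in $H^1$. The solution operators are holomorphic for
$\sigma>0$, and bounded by a power of $|s|$ for $\sigma\ge1$. The Dirichlet
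resolvent on $\Omega$ is bounded from $L^2$ to $H^1$ uniformly for $\sigma\ge1$.

In particular $B$ has a transform $B(s)$ that is polynomially bounded on $Y$. For a
polynomial $Q$ and a large integer $l$, Laplace inversion on $\sigma=1$ gives (see
\cite{Lubich})
\begin{equation}\label{convol}
Q(B)g(t)=\int_{-\infty}^tZ(t-t')\,\partial_t^lg(t')\,dt',\qquad
\|Z(t)\|_{Y\to Y}\le Ce^t,
\end{equation}
where $Z$ has the transform $s^{-l}Q(B(s))$.

For $\varphi\in Y$ let $w$ solve
\begin{equation}\label{dl}
(c^{-2}s^2-\Delta)w=0\ \text{ in }\Omega\setminus\Gamma,\quad
w|_{\partial\Omega}=0,\quad
\partial_{\n}w_\D=\partial_{\n}w_\N,\quad w_\D-w_\N=\varphi .
\end{equation}
We define $J(s)\varphi=w_\D$ and $\K(s)=J(s)-\frac12I$.

\begin{lemma}[Iteration operators]\label{Lop}
We have $B(s)^{-1}=J$ for DNWR, and $B(s)^{-1}=J(I-J)=\frac14I-\K^2$ for NNWR.
\end{lemma}

\begin{proof}
The subdomain solutions in \eqref{DN} form a solution of \eqref{dl} with
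$w_\D=g^{k-1}$ and $\varphi=u^k_\D-u^k_\N=Bg^{k-1}$. Conversely, by uniqueness, any
solution of \eqref{dl} is produced by \eqref{DN} from the datum $w_\D$. Hence
$B=J^{-1}$.

For NNWR let $S_\D$ and $S_\N$ be the Dirichlet-to-Neumann maps of the unions of
the subdomains of each colour. The first part gives $J^{-1}=I+S_\N^{-1}S_\D$.
Exchanging the colours replaces $J$ by $I-J$. Therefore
\[
B=(S_\D^{-1}+S_\N^{-1})(S_\D+S_\N)=J^{-1}+(I-J)^{-1}=\big(J(I-J)\big)^{-1}.\qedhere
\]
\end{proof}

We next recall Hadamard's parametrix. Define $F_\nu(\rho)$, $\nu=0,1,\dots$, by
\begin{equation}\label{Fnu}
F_\nu(|z|)=\frac{\nu!}{(2\pi)^d}\int_{\R^d}\frac{e^{iz\cdot\xi}\,d\xi}{(|\xi|^2+s^2)^{\nu+1}},
\qquad\text{so that}\qquad
F_\nu(\rho)=\frac{(s/\rho)^{\mu}K_\mu(s\rho)}{2^\nu(2\pi)^{d/2}},
\end{equation}
where $\mu=d/2-1-\nu$ and $K_\mu$ is the modified Bessel function. Note that
$F_{\nu+1}=-\partial F_\nu/\partial(s^2)$.

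Let $P$ be a second order operator with smooth coefficients whose principal part is
that of minus the Laplacian of a $d$-dimensional Riemannian metric. Let
$\rho=\rho(x,y)$ be the distance. By \cite[Section 17.4]{Hor}, there are smooth
functions $U_\nu(x,y)$ near the diagonal, independent of $s$, with $U_0(y,y)=1$ and
\[
(P_x+s^2)\sum_{\nu=0}^nU_\nu F_\nu(\rho)=\delta_y+(P_xU_n)F_n(\rho).
\]
Here $\delta_y$ refers to the Riemannian volume. Factoring $|\xi|^2+s^2$ shows that
\begin{equation}\label{lower}
\big||\xi|^2+s^2\big|\ge\sigma\,(|\xi|^2+|s|^2)^{1/2}.
\end{equation}
So for $n\ge d+1$ the $C^1$ norm of $F_n(\rho(x,y))$ is $O(|s|^{d-n})$. Let
$\chi_\delta$ be a smooth cutoff supported in $\rho<\delta$ and equal to one for
$\rho\le\delta/2$. The exponential decay of $K_\mu$ then gives
\begin{equation}\label{had}
(P_x+s^2)\Big(\chi_\delta(\rho)\sum_{\nu=0}^nU_\nu F_\nu(\rho)\Big)=\delta_y+R,\qquad
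\|R\|_{C^1}\le Ce_n(s),
\end{equation}
where $e_n(s)=|s|^{d-n}+|s|^{d+1}e^{-\delta\sigma/2}$.

From now on $\rho$ is the distance of $\gamma$, and $dA$ is the $\gamma$-area on
$\Gamma$.

\begin{lemma}[Kernel]\label{Lker}
Let $c$ be smooth near a compact set $\Gamma'\subset\Gamma$. Let $\delta$ be small
and $n\ge d+1$. For smooth $\varphi$ supported in $\Gamma'$,
\[
\Big\|\K(s)\varphi-\int_\Gamma \mathsf k(\cdot,y)\varphi(y)\,dA(y)\Big\|_Y
\le Ce_n(s)\|\varphi\|_{L^2(\Gamma)},
\]
where
\begin{equation}\label{kernel}
\mathsf k(x,y)=-\partial_{\n_y}\rho\sum_{\nu=0}^n\alpha_\nu(x,y)F_\nu'(\rho)
+\sum_{\nu=0}^n\beta_\nu(x,y)F_\nu(\rho).
\end{equation}
Here $\n_y$ is the $\gamma$-unit normal. The functions $\alpha_\nu,\beta_\nu$ are
smooth, independent of $s$ and supported in $\rho<\delta$, and $\alpha_0(y,y)=1$.
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the Dirichlet Green function of $c^{-2}s^2-\Delta$ in $\Omega$. By
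the classical jump relations \cite{McLean}, the solution of \eqref{dl} is the double
layer potential $-\int_\Gamma\partial_{\n_y}G\,\varphi\,dS$, with Euclidean normal
and area. Moreover $\K\varphi$ is the value of this integral for $x\in\Gamma$.

Apply \eqref{had} to $P=-c^2\Delta$. Since the volume of $\gamma$ is $c^{-d}dx$, we
get for $y$ near $\Gamma'$
\[
G(x,y)=c(y)^{2-d}\chi_\delta(\rho)\sum_{\nu=0}^nU_\nu F_\nu(\rho)+H(x,y).
\]
Here $H(\cdot,y)$ is the Dirichlet resolvent applied to
$-c^{-2}c(y)^{2-d}R(\cdot,y)$. So $\nabla_yH(\cdot,y)$ is $O(e_n(s))$ in
$H^1(\Omega)$, and its trace is $O(e_n(s))$ in $Y$. This is the error term.
Differentiating the explicit part gives \eqref{kernel}. The Euclidean
$\partial_{\n}\,dS$ is $c^{d-2}$ times its counterpart for $\gamma$, and hence
$\alpha_0(y,y)=1$.
\end{proof}

A \emph{logarithmic region} is a set
$\{\sigma\ge\sigma_0+A\log(1+|\omega|)\}$ with $\sigma_0,A\geq1$. In a suitable
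logarithmic region, $e_{d+1}(s)=O(|s|^{-1})$. Let $\rho_\Gamma$ and $\Delta_\Gamma$
be the distance and the Laplacian of the metric induced by $\gamma$ on $\Gamma$.

\begin{lemma}[Smoothing]\label{Lsm}
Let $c$ be smooth in $\Omega$. There is $\delta_1>0$ with the following property.
If $b\in C^\infty(\Gamma\times\Gamma)$ is supported in $\rho_\Gamma<\delta_1$ and
$\nu\ge0$, then the operator with kernel $b\,F_\nu(\rho_\Gamma)$ has norm
$O((\sigma|s|)^{-1/2})$ on $Y$ in a logarithmic region.
\end{lemma}

\begin{proof}
Multiplying a kernel by a fixed $b\in C^\infty(\Gamma\times\Gamma)$ increases its
operator norm on $Y$ by at most a constant factor. Indeed, expand $b$ in products
of eigenfunctions of $\Delta_\Gamma$. The coefficients decrease rapidly, while the
norms of the eigenfunctions as multipliers on $Y$ grow polynomially.

Now apply \eqref{had}, with $n=d+1$, to the Laplacian of the $d$-dimensional product
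$\Gamma\times\R$. Choose $\delta_1$ so that the cutoff equals one and $U_0>0$ for
$\rho_\Gamma\leq\delta_1$. Let $\mathcal T_j(s)$ be the operator on
$\Gamma=\Gamma\times\{0\}$ with kernel
\[
\chi_\delta(\rho_\Gamma)\sum_{\nu=0}^{n}U_\nu F_{\nu+j}(\rho_\Gamma).
\]
On the product, with second coordinate $z$, the exact solution of
$(s^2-\Delta_\Gamma-\partial_z^2)v=\varphi\,\delta_0(z)$ is
$v=\frac12\Lambda^{-1}e^{-|z|\Lambda}\varphi$, where
$\Lambda=(s^2-\Delta_\Gamma)^{1/2}$. Estimating the remainder by the resolvent as in
Lemma~\ref{Lker}, we obtain
$\mathcal T_0=\frac12\Lambda^{-1}+O(|s|^{-1})$ on $Y$ in a logarithmic region. By
the spectral theorem and \eqref{lower},
$\|\Lambda^{-1}\|\le(\sigma|s|)^{-1/2}$. Hence $\mathcal T_0$ satisfies the asserted
bound. So does $\mathcal T_j=(-(2s)^{-1}\partial_s)^j\mathcal T_0$, by Cauchy's
estimates on unit discs, after increasing $\sigma_0$.

We finish by downward induction on the index. For $j\ge d+1$ the kernel $bF_j$ is
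$O(|s|^{-1})$ in $C^1$, which suffices. For smaller $j$, the kernel $bF_j$ equals
$b/U_0$ times the kernel of $\mathcal T_j$, minus
$\sum_{\nu\ge1}(bU_\nu/U_0)F_{\nu+j}$. Each of these terms has been bounded already.
\end{proof}

The last lemma concerns oscillatory integrals. For a function of $x$ and a variable
$u>0$, the notation $O_*(m(u))$ means that it is $O(m(u))$ together with all its
derivatives $(u\partial_u)^j\partial_x^\beta$, uniformly in the remaining parameters.

\begin{lemma}[Cubic phase]\label{Lcub}
Let $\kappa(x,\rho)$ and $\zeta(x,\rho,e)$ be smooth and real, with $\kappa(x,0)>0$
for $x$ in a compact set. Let $\delta$ be small. Suppose that
$S(x,u)=O_*(u^{-1/2}+u^L)$ for some $L\geq0$, and that $S=0$ for $\eps u\ge\delta$. Then
\[
\int_0^\infty e^{-i(\kappa(x,\eps u)u^3+\zeta(x,\eps u,\eps^2)u)}S(x,u)\,du
\]
is bounded in $C^\infty$ as $\eps\to0$. Replacing the coefficients of the phase by
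$\kappa(x,0)$ and $\zeta(x,0,0)$ changes it by $O(\eps)$ in $C^\infty$. For this
frozen phase the bound holds without the support condition, if the integral is
understood as an oscillatory integral.
\end{lemma}

\begin{proof}
Use the coefficients $\kappa(x,\tau\eps u)$ and $\zeta(x,\tau\eps u,\tau\eps^2)$
with $0\le\tau\le1$. A derivative in $x$ gives an integral of the same kind with
$L+3$ in place of $L$. For $u\ge u_0$ and $\tau\eps u\le\delta$, the $u$-derivative
of the phase is $O_*(u^2)$, and its modulus is at least a constant times $u^2$. So on
this part each integration by parts lowers the order of the amplitude by three. The
part $u\le 2u_0$ is absolutely integrable. This proves the bounds, uniformly in
$\tau$. The derivative in $\tau$ is $\eps$ times an integral of the same kind with
$L+4$ in place of $L$, which proves the comparison.
\end{proof}

\section{Proof of main results}\label{S4}

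\subsection{Proof of Theorem \ref{Tconv}}

Since $\Gamma$ is totally geodesic, the minimizing geodesic between two nearby
points of $\Gamma$ lies in $\Gamma$. For small $\delta$ we therefore have
$\rho=\rho_\Gamma$ and $\partial_{\n_y}\rho=0$ on the support of $\mathsf k$. The
first sum in \eqref{kernel} disappears, and Lemmas~\ref{Lker} and \ref{Lsm} give
\[
\|\K(s)\|_{Y\to Y}\le C(\sigma|s|)^{-1/2}
\]
in a logarithmic region. Increase $\sigma_0$ so that $\|\K\|\le1/4$ there. By
Lemma~\ref{Lop}, the error operator $E(s)=I-\theta B(s)$ is
\begin{equation}\label{E}
E=(1-2\theta)I+2\theta\,\K(\tfrac12I+\K)^{-1}\quad\text{or}\quad
E=(1-4\theta)I-4\theta\,\K^2(\tfrac14I-\K^2)^{-1}
\end{equation}
for DNWR and NNWR, respectively.

Extend $g^0$ to a smooth function with compact support in time. By causality the
extension does not affect $g^k$ on $[0,T]$. Its transform $\hat g^0$ decreases
faster than every power of $|s|$ for $\sigma\ge0$, while $E(s)^k$ is polynomially
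bounded. We may thus move the inversion contour to the curve
$\sigma=\sigma_1+A\log(1+|\omega|)$, for any $\sigma_1\ge\sigma_0$. For $0\le t\le T$
this gives
\begin{equation}\label{contour}
\|g^k(t)\|_Y\le Ce^{\sigma_1T}\int_\R(1+|\omega|)^{AT}\,\|E(s)\|^k\,\|\hat g^0(s)\|_Y\,d\omega .
\end{equation}

In part 1, \eqref{E} yields $\|E(s)\|^k\le C_1^j(\sigma|s|)^{-j/2}$. We choose the
extension so that $\|\hat g^0(s)\|_Y\le2\|g^0\|_{L^1(0,T;Y)}$. If $j\ge2AT+4$, the
substitution $\omega=\sigma_1\omega'$ gives
\[
\int_\R(1+|\omega|)^{AT}\sigma_1^{-j/2}(\sigma_1^2+\omega^2)^{-j/4}\,d\omega
\le C_T\,\sigma_1^{1+AT-j}.
\]
For $j\ge\sigma_0T$ we take $\sigma_1=j/T$. Then \eqref{contour} is at most
$C_T\,j^{1+AT}(eC_1T/j)^j\|g^0\|_{L^1(0,T;Y)}$. Since $j^j\ge j!$, part 1 follows
with $C_0=2eC_1$.

In part 2 we fix $\sigma_1$ so large that $\|E(s)\|\le q$ on the contour. We take an
integer $m>AT+1$ and an extension with
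$\|\hat g^0(s)\|_Y\le C|s|^{-m}\|g^0\|_{H^m(0,T;Y)}$. Then \eqref{contour} gives the
claim. \qed

\subsection{Proof of Theorem \ref{Tloss}}

The idea is to find a class of oscillating functions that $J$ maps into itself with
a small factor. The operator $B$ must then amplify by the reciprocal factor at every
step.

Let $U$ be a neighbourhood of $x_*$ in $\Gamma$, and let $\Phi=\Phi_\omega$ be real
and bounded in $C^\infty(U)$ as $\omega\to+\infty$. We denote by $\A$ the vector
space of families $e^{i\omega\Phi}a_\omega$ in which $a_\omega$ is bounded in
$C^\infty$ and supported in a compact subset of $U$ independent of $\omega$.

\begin{proposition}\label{P}
Assume {\rm(a)} or {\rm(b)}. Let $0<\eta<1/6$ and $\lambda=\omega^{\eta-1/3}$. One
can choose $U$, $\Phi$ and $\sigma=\omega^{\beta}$, with $0<\beta<1$, so that the
following holds for $s=\sigma-i\omega$. For every $\varphi\in\A$ and every $M$ there
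is $\varphi'\in\A$ with
\[
\|J(s)\varphi-\lambda\varphi'\|_Y=O(\omega^{-M}).
\]
\end{proposition}

\begin{proof}[Proof in case {\rm(a)}]
Put $\eps=\omega^{-1/3}$ and $\sigma=\omega^\eta$, so that $\lambda=\sigma\eps$.
Gradients and inner products refer to the metric induced by $\gamma$ on $\Gamma$.

\emph{Step 1: the phase.}
Choose a unit tangent vector at $x_*$ on which $h$ does not vanish. Let $r$ be a
smooth solution of $|\nabla r|=1$ near $x_*$ with this vector as its gradient at
$x_*$, for example a distance function. Put $v=\nabla r$ and $h_0=h(v)$. Choose $U$
so small that $h_0$ has a fixed sign and is bounded away from zero on $U$.

Let $z_0$ be a real zero of $\Ai$ if $h_0>0$, and a real zero of $\Ai'$ if $h_0<0$.
After shrinking $U$, we solve the transport equation
\begin{equation}\label{transport}
v\cdot\nabla r_1=z_0\,(h_0^2/2)^{1/3}
\end{equation}
and set $\Phi=r+\eps^2r_1$.

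Let $\varphi=e^{i\omega\Phi}a\in\A$. We apply Lemma~\ref{Lker} with $\delta$ so small
that the $\delta$-neighbourhood of the support of $a$ is relatively compact in $U$.
We take $n$ so large that $e_n(s)=O(\omega^{-M})$, which is possible because
$\sigma=\omega^\eta$. It remains to show that
\[
\mathcal I(x):=\int_\Gamma\mathsf k(x,y)e^{i\omega(\Phi(y)-\Phi(x))}a(y)\,dA(y)
=-\tfrac12a(x)+O(\lambda)\quad\text{in }C^\infty .
\]

\emph{Step 2: polar coordinates.}
Write $y=\exp^\Gamma_x(\ell\vartheta)$ with $\vartheta$ a unit tangent vector, and use
$\rho=\rho(x,y)$ as the radial variable in place of $\ell$. The geodesic of $\Gamma$
with direction $\vartheta$ has ambient acceleration $-h(\vartheta)\n$ at $x$. Taylor
expansion in normal coordinates therefore gives
\begin{equation}\label{polar}
\begin{gathered}
\ell=\rho+\tfrac1{24}h(\vartheta)^2\rho^3+O(\rho^4),\qquad
\partial_{\n_y}\rho=\tfrac12h(\vartheta)\rho+O(\rho^2),\\
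dA=\rho^{d-2}(1+O(\rho))\,d\rho\,d\vartheta .
\end{gathered}
\end{equation}
All these expressions are smooth in $(x,\rho,\vartheta)$ up to $\rho=0$. Derivatives
in $x$ will be taken at fixed $(\rho,\vartheta)$, in a local orthonormal frame.

We have $\Phi(y)-\Phi(x)=\rho\,\Psi(x,\rho,\vartheta,\eps^2)$ with $\Psi$ smooth, and
$\Psi=\nabla\Phi(x)\cdot\vartheta$ at $\rho=0$. For small $\rho$ and $\eps$, the
function $\vartheta\mapsto\Psi$ has exactly two critical points. They are
nondegenerate and close to $\pm v$. (For $d=2$ the sphere consists of these two
points.) Let $\Psi_\pm$ be the critical values, which are smooth and close to
$\pm1$. We claim that
\begin{equation}\label{crit}
1+\Psi_-=-\kappa(x,\rho)\rho^2-\eps^2\zeta(x,\rho,\eps^2),\qquad
\kappa(x,0)=\frac{h_0^2}{24},\quad\zeta(x,0,0)=v\cdot\nabla r_1,
\end{equation}
with $\kappa$ and $\zeta$ smooth.

To see this, first let $\eps=0$. Since $|\nabla r|=1$, we have
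$r(y)-r(x)\ge-\ell$, with equality for $\vartheta=-v$. The minimum over $\vartheta$
is attained at $-v+O(\rho)$. So \eqref{polar} gives
$\rho\Psi_-=-\rho-h_0^2\rho^3/24+O(\rho^4)$. On the other hand, at $\rho=0$ we have
$\Psi_-=-|\nabla\Phi|=-1-\eps^2v\cdot\nabla r_1+O(\eps^4)$. These two expansions prove
\eqref{crit}.

\emph{Step 3: the angular integral.}
We split $\mathcal I$ with a smooth cutoff in $\omega\rho$. For $\omega\rho\le2$,
\eqref{Fnu}, \eqref{kernel} and \eqref{polar} show that the integrand with respect
to $d\rho\,d\vartheta$ is $O(1+|\log\omega\rho|)$, together with its
$x$-derivatives. This part contributes $O(\omega^{-1})$ in $C^\infty$.

For $\omega\rho\ge1$ we use the large argument expansion of $K_\mu$, which may be
differentiated. It gives
\[
-F_0'(\rho)=\tfrac12\Big(\frac{s}{2\pi\rho}\Big)^{\frac{d-1}2}e^{-s\rho}
\Big(1+O_*\big(\tfrac1{\omega\rho}\big)\Big).
\]
The other terms in \eqref{kernel} are bounded by $(\omega\rho)^{-1}$ times the size of
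$\rho F_0'$, because each increase of $\nu$ costs a factor $\rho/\omega$. Since
$s=-i\omega(1+i\sigma/\omega)$, we find, smoothly in $\vartheta$,
\[
\rho^{d-2}\mathsf k=e^{-s\rho}(\omega\rho)^{\frac{d-1}2}
\Big[\frac{h(\vartheta)}4\,(2\pi)^{-\frac{d-1}2}e^{-\frac{i\pi(d-1)}4}
+O_*\Big(\rho+\frac\sigma\omega+\frac1{\omega\rho}\Big)\Big].
\]
Now apply stationary phase in $\vartheta$, with large parameter $\omega\rho$ and
smooth parameters $x,\rho,\eps^2$ \cite[Section 7.7]{Hor}. At $\rho=\eps=0$ the
Hessian at the minimum is the identity, so this point contributes the factor
$(2\pi/\omega\rho)^{(d-2)/2}e^{i\pi(d-2)/4}$ to leading order. We obtain
\[
\mathcal I=\sum_\pm\int_0^\infty e^{i\omega\rho(1+\Psi_\pm)}e^{-\sigma\rho}A_\pm(x,\rho)\,d\rho
+O(\omega^{-1}).
\]
The amplitudes $A_\pm=O_*((\omega\rho)^{1/2})$ are supported in
$\omega^{-1}\le\rho<\delta$, and
\begin{equation}\label{Aminus}
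A_-=(\omega\rho)^{1/2}\Big[\frac{e^{-i\pi/4}h_0(x)}{4\sqrt{2\pi}}\,a(x)\chi_\delta(\rho)
+O_*\Big(\rho+\eps^2+\frac\sigma\omega+\frac1{\omega\rho}\Big)\Big].
\end{equation}
The error term here also absorbs the cutoff in $\omega\rho$, and it vanishes for
$\rho\ge\delta$.

\emph{Step 4: the radial integral.}
In the term with the plus sign, $\partial_\rho(\rho(1+\Psi_+))\ge1$ and
$e^{-\sigma\rho}=O_*(1)$. Taking $\omega\rho$ as the variable and integrating by parts
repeatedly shows that this term is $O(\omega^{-1})$ in $C^\infty$.

In the other term we substitute $\rho=\eps u$. Then
$(\omega\rho)^{1/2}d\rho=u^{1/2}du$, and by \eqref{crit} the phase is that of
Lemma~\ref{Lcub}. We have $(\omega\rho)^{-1}=\eps^2/u$ and
$e^{-\sigma\rho}=1+\lambda\,O_*(u)$. Hence the error term in \eqref{Aminus} and the
deviation of $e^{-\sigma\rho}$ from one give an amplitude
$\lambda\,O_*(u^{-1/2}+u^{3/2})$. By Lemma~\ref{Lcub} they contribute $O(\lambda)$.
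The same lemma lets us freeze the phase and then remove the cutoff, as
$1-\chi_\delta(\eps u)=\eps\,O_*(u)$. Both changes cost $O(\eps)$. Thus
$\mathcal I=p\,a+O(\lambda)$ in $C^\infty$, where
\[
p=\frac{e^{-i\pi/4}h_0}{4\sqrt{2\pi}}\int_0^\infty u^{1/2}
e^{-i(h_0^2u^3/24+u\,v\cdot\nabla r_1)}\,du
=\frac{\sgn h_0}{4\sqrt\pi}\int_0^\infty t^{1/2}e^{-i(t^3/12+z_0t+\pi/4)}\,dt .
\]
For the last equality we put $u=(2/h_0^2)^{1/3}t$ and used \eqref{transport}.

\emph{Step 5: the leading coefficient.}
For real $z$ one has the product formula \cite{VS}
\[
\int_0^\infty t^{-1/2}e^{-i(t^3/12+zt+\pi/4)}\,dt
=2\pi^{3/2}\Ai(z)\big(\Ai(z)-i\Bi(z)\big).
\]
(Both sides solve $w'''=4zw'+2w$ and have the same initial values at $z=0$.) Put
$W=\Bi+i\Ai$. Differentiating the formula gives
$p=\frac\pi2(\sgn h_0)(\Ai W)'(z_0)$. With the Wronskian $\Ai W'-\Ai'W=1/\pi$ we
arrive at
\begin{equation}\label{symbol}
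\tfrac12+p=
\begin{cases}
\ \ \pi\Ai(z_0)\,W'(z_0), & h_0>0,\\
-\pi\Ai'(z_0)\,W(z_0), & h_0<0.
\end{cases}
\end{equation}
This vanishes by the choice of $z_0$, which completes the proof in case (a).
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Here we use the Euclidean metric. Put $\sigma=\omega^{1/3+2\eta}$, so that
$\lambda=(\sigma/\omega)^{1/2}$. Choose $U$ so small that $c_\D-c_\N$ has a fixed sign
on it and $|\nabla_\Gamma r|=1/c_\N$ has a smooth solution on it. Set $\Phi=r$.

On each side we use normal coordinates $(y,x)$, with $y\in U$ and $x\ge0$ the
distance to $\Gamma$, and we extend $r$ independently of $x$. If $c_\D<c_\N$, let
$\Theta$ be the real solution of $|\nabla\Theta|=1/c$ on the Dirichlet side with
$\Theta=r$ on $U$ and $\Theta_x(y,0)=(c_\D^{-2}-c_\N^{-2})^{1/2}$. This is a
noncharacteristic problem, so $\Theta$ exists for small $x$.

We insert the following forms into $(c^{-2}s^2-\Delta)w=0$ and divide by the
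indicated factor.
\[
\begin{array}{l|c|c|c|l}
\text{side} & w & X & \text{factor} & \text{leading operator }L_0\\ \hline
\text{Neumann} & e^{i\omega r}V(y,X) & (\sigma\omega)^{1/2}x & \sigma\omega
 & -\partial_X^2-2i\,c_\N^{-2}\\
\text{Dirichlet},\ c_\D>c_\N & e^{i\omega r}V(y,X) & \omega x & \omega^2
 & -\partial_X^2+c_\N^{-2}-c_\D^{-2}\\
\text{Dirichlet},\ c_\D<c_\N & e^{i\omega\Theta}V(y,X) & \sigma x & \sigma\omega
 & -2i\big(\Theta_x(y,0)\,\partial_X+c_\D^{-2}\big)
\end{array}
\]
Let $\mathcal S$ be the space of families $V_\omega(y,X)$, $X\ge0$, with a fixed
compact support in $y$, all of whose derivatives decrease rapidly in $X$, uniformly
in $\omega$. Extend the coefficients from small $x$ to all $x\ge0$ with bounded
derivatives.

In each line the resulting operator is $L_0+\omega^{-\eta'}L_1$, where $\eta'>0$ and
$L_1$ maps $\mathcal S$ to $\mathcal S$. To check this, recall that
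$s^2=-\omega^2-2i\sigma\omega+\sigma^2$. In the first line the term
$\omega^2(|\nabla r|^2-c^{-2})$ vanishes at $x=0$. After the division it is
$\omega^{1/2}\sigma^{-3/2}X=\omega^{-3\eta}X$ times a smooth bounded function. Every
other term outside $L_0$, in all three lines, carries a factor
$O(\sigma/\omega+1/\sigma)$.

Each $L_0$ has exactly one exponentially decaying solution, up to a factor. Its
decay rate is $(1-i)/c_\N$, $(c_\N^{-2}-c_\D^{-2})^{1/2}$ and
$(c_\D^2\Theta_x(y,0))^{-1}$, respectively. So $L_0V=F\in\mathcal S$ has a solution in
$\mathcal S$ with prescribed $V(y,0)$ in the first and third lines, and with
prescribed $\partial_XV(y,0)$ in the second. On the Dirichlet side,
$\omega^{-1}\partial_x$ acts on $V$ at $x=0$ as $\partial_X$ in the second line, and as
$i\Theta_x+(\sigma/\omega)\partial_X$ in the third.

A finite Neumann series therefore solves the equation in $\mathcal S$, up to an error
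of any prescribed order in $\omega^{-1}$, with either of the following data:
\begin{itemize}
\item on the Neumann side, a prescribed trace in $\A$; the solution then has
$\partial_xw|_\Gamma\in(\sigma\omega)^{1/2}\A=\omega\lambda\A$;
\item on the Dirichlet side, a prescribed $\partial_xw|_\Gamma\in\omega\A$; the solution
then has its trace in $\A$.
\end{itemize}
Cutting off at a fixed small $x$ adds an error smaller than every power of
$\omega^{-1}$.

Given $\varphi\in\A$, we first solve on the Neumann side with trace $-\varphi$. We
then solve on the Dirichlet side with $\partial_xw_\D=-\partial_xw_\N$, and obtain a
trace $\varphi_1\in\lambda\A$. Together these functions satisfy \eqref{dl} with the
jump $\varphi+\varphi_1$, up to errors of arbitrarily high order. The polynomial bounds
from \eqref{energy} give
\[
J(\varphi+\varphi_1)=\varphi_1+O(\omega^{-M})\quad\text{in }Y.
\]
Repeating the construction with $\varphi_1$, and so on, we get
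$\varphi_j\in\lambda^j\A$ with
\[
J\varphi=\varphi_1-\varphi_2+\dots\pm\varphi_n\mp J\varphi_n+O(\omega^{-M}).
\]
For large $n$ the term $J\varphi_n$ is $O(\omega^{-M})$, which proves the claim.
\end{proof}

We now deduce the theorem. By Lemma~\ref{Lop}, $B(s)^{-1}$ is $J$ or $J(I-J)$, so it
has the mapping property of Proposition~\ref{P}. Fix a nonzero
$a_0\in C_c^\infty(U)$ and put $\varphi_0=e^{i\omega\Phi}a_0$. Choose successively
$\varphi_1,\dots,\varphi_k\in\A$ with
\[
B(s)^{-1}\varphi_{j-1}=\lambda\varphi_j+O(\omega^{-M})\quad\text{in }Y.
\]
Since $B(s)$ is polynomially bounded, we have
$B(s)^j\varphi_k=\lambda^{-j}\varphi_{k-j}+O(1)$ for $0\le j\le k$ if $M$ is large.
With $q_k\ne0$ the leading coefficient of $Q$, it follows that
\begin{equation}\label{amplify}
Q(B(s))\varphi_k=\lambda^{-k}\big(q_k\varphi_0+O(\lambda)\big)\quad\text{in }L^2(\Gamma).
\end{equation}

To return to the time domain, let $t_0=T/2$ and define
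\[
g=\chi(t)\,\chi_1(\sigma(t-t_0))\,e^{s(t-t_0)}\varphi_k,\qquad
\psi=\chi_2(\sigma(t-t_0))\,e^{i\omega(t-t_0)}\,\overline{\varphi_0}.
\]
The cutoffs are smooth. We take $\chi=0$ for $t\le T/8$ and $\chi=1$ for $t\ge T/4$,
and $\chi_1=1$ on $(-\infty,0]$ and $\chi_1=0$ on $[1,\infty)$. The function
$\chi_2\in C_c^\infty(-1,0)$ is nonnegative and not zero.

For $t\le t_0$, the function $g$ differs from $e^{s(t-t_0)}\varphi_k$ only where
$t\le T/4$. Hence \eqref{convol} gives
\[
Q(B)g(t)=e^{s(t-t_0)}Q(B(s))\varphi_k+O(\omega^Ce^{-\sigma T/4})\quad\text{in }Y,\qquad
0\le t\le t_0 .
\]
Together with \eqref{amplify} this shows that
$|\langle Q(B)g,\psi\rangle|\ge C^{-1}\lambda^{-k}\sigma^{-1}$ for large $\omega$.
On the other hand,
\[
\|g\|_m\le C\omega^m\sigma^{-1/2},\qquad
\|\psi\|_{H^{m'}}\le C\omega^{m'}\sigma^{-1/2}.
\]
For $m,m'\ge0$ this follows by differentiation and interpolation. For $m'<0$ it
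holds because the Fourier transform of $\psi$ in time decreases rapidly, on the scale
$\sigma=\omega^\beta$, away from the frequency $\omega$.

So \eqref{est} implies $\omega^{k(1/3-\eta)}\le C\omega^{m+m'}$ for all large
$\omega$. Letting $\omega\to\infty$ and then $\eta\to0$ gives $m+m'\ge k/3$. \qed

\subsection{Proof of Theorem \ref{Tdiv}}

For $n\in\mathbb N$ let $\mathcal C_n$ be the set of $g\in X_T$ such that
\[
|\langle Q_k(B)g,\psi\rangle|\le n\|\psi\|_{H^n}\quad
\text{for all $k$ and all }\psi\in C_c^\infty(\Gamma\times(T/4,T/2)).
\]
A bounded sequence of distributions is equicontinuous on the test functions with a
fixed compact support. So every $g$ for which $Q_k(B)g$ is bounded in $\mathcal D'$
lies in some $\mathcal C_n$.

Each $\mathcal C_n$ is convex and symmetric, and it is closed by \eqref{convol}. If it
had an interior point, it would contain a neighbourhood of zero. Then \eqref{est}
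would hold for every $Q_k$, with one fixed $m$ and with $m'=n$. This contradicts
Theorem~\ref{Tloss}, since the degrees are unbounded. Hence
$\bigcup_n\mathcal C_n$ is meagre. The last assertion is the case
$Q_k(z)=R_k^{-1}\prod_{j\le k}(1-\theta_jz)$. \qed

\section{Examples}\label{S5}

\subsection*{Constant speed}
By \eqref{curv}, the totally geodesic interfaces are the flat ones. By
Remark~\ref{Rlocal}, a single curved piece of interface makes both methods diverge,
however small the curvature is. So the finite step convergence of
\cite{GKM,Mandal} does not persist, even as ordinary convergence, when a strip is
slightly bent.

\subsection*{Layered media}
Take the strips of \cite{GKM}, with $\Omega=(l,L)\times(0,\pi)$ and interfaces
$x=x_i$, and let $c=c(x)$ be smooth. If $c'(x_i)=0$ for all $i$, odd reflection in
the second variable gives a periodic problem to which Theorem~\ref{Tconv} applies.
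Both methods then converge superlinearly for errors with a smooth odd extension. If
$c'(x_i)\ne0$ for one $i$, both diverge. This includes $c(x)=1+\eps x$ for every
small $\eps\neq0$.

By case (b), they also diverge for two homogeneous materials with different speeds.
The fast convergence for discontinuous speeds observed in \cite{GKM} and proved in a
special case in \cite{MT} is thus specific to one dimension.

\subsection*{Three dimensions}
If $d\ge3$ and \eqref{curv} vanishes, all Euclidean principal curvatures coincide at
each point. So, whatever the smooth speed, convergence requires every connected
smooth piece of the interface to lie in a plane or a sphere. For a radial speed, the
sphere of radius $R$ about the origin is totally geodesic exactly when $Rc'(R)=c(R)$.

\subsection*{Sharpness of the exponent}
Let $d\in\{2,3\}$ and $c=1$. Let $\Gamma$ be the unit sphere, with the ball as the
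Dirichlet side, and let $T<\operatorname{dist}(\Gamma,\partial\Omega)$. For DNWR we
have $B=I+S_\N^{-1}S_\D$. We use two known trace theorems for the wave equation with
zero initial data.
\begin{itemize}
\item Dirichlet data in $H^1(\Gamma\times(0,T))$ that vanish at $t=0$ give a normal
derivative in $L^2(\Gamma\times(0,T))$ \cite{LLT}.
\item Outside an obstacle with strictly positive curvature, Neumann data in
$L^2(\Gamma\times(0,T))$ give a trace in $H^{2/3}(\Gamma\times(0,T))$ \cite{Tataru}; see
also \cite{BSW}.
\end{itemize}
They give $\|Bg\|_{2/3}\le C\|g\|_1$. By symmetry, $B$ commutes with the causal
operators $(\partial_t+(1-\Delta_\Gamma)^{1/2})^\alpha$, which shift the Sobolev index
by $\alpha$. Hence
\[
\|B^kg\|_m\le C_{k,m}\|g\|_{m+k/3}\qquad\text{for all }k\text{ and }m\ge0 .
\]
Thus \eqref{est} holds here with $m+m'=k/3$, and the constant $1/3$ in
Theorem~\ref{Tloss} cannot be increased.

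\section{Conclusions}

For smooth wave speeds and closed interfaces in dimension two or higher, one local
geometric condition decides the behaviour of DNWR and NNWR. On a totally geodesic
interface they converge superlinearly on every time window. On any other interface,
and across any jump of the speed, each step loses at least a third of a derivative.
Shorter windows, other relaxation parameters and polynomial acceleration with fixed
coefficients do not restore convergence. In these cases no discretization whose
iterates converge to the continuous ones can have an $L^2$ bound that is uniform in
the mesh, even for a single step.

Three questions remain open. We have not treated totally geodesic interfaces that
meet the outer boundary, except by reflection. We have not classified speeds that are
continuous but not smooth across the interface. Finally, Theorem~\ref{Tdiv} does not
cover methods such as GMRES, whose polynomials depend on the data.

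\end{document}
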